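\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A one-vertex martingale shows that oil and water fixates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{oil and water} model, particles of two types move on a graph, and a particle can leave a vertex only together with a particle of the other type. Candellero, Stauffer and Taggi proved that on every vertex-transitive graph this system fixates, however large the initial density. We give a short proof of their theorem. The difference between the numbers of oils and waters at a single vertex is a martingale, and conservation of density keeps it bounded in $L^1$. It therefore converges, and this forces the neighbors of the vertex to stop firing.
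\end{abstract}

\section{Introduction}\label{sect:introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite graph, and let $\nu$ be a probability measure on $\{0,1,2,\dots\}$. At time zero every vertex holds a number of \emph{oil} particles and a number of \emph{water} particles. All these numbers are independent and have law $\nu$. The mean total number of particles at a vertex, which is twice the mean of $\nu$, is called the \emph{density} and written $\mu$.

The vertices carry independent Poisson clocks of rate one. If $x$ holds particles of both types when its clock rings, then $x$ \emph{fires}: it sends one oil to a uniformly chosen neighbor, and one water to an independent, uniformly chosen neighbor. Otherwise the ring has no effect. We write $\P_\nu$ and $\E_\nu$ for probability and expectation. The system \emph{fixates} if no vertex fires infinitely often. Equivalently, in each finite set of vertices all firing ceases after a finite time.

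The purpose of this note is to give a simple proof of the following result.

\begin{Theorem}[Candellero, Stauffer and Taggi \cite{CST}]\label{thm:fixation}
Suppose that $G$ is vertex-transitive and that $\mu<\infty$. Then oil and water fixates $\P_\nu$-almost surely.
\end{Theorem}

Beyond elementary probability, the proof uses only Doob's martingale convergence theorem. It applies unchanged to invariant initial laws that are not product measures; see Remark~\ref{rem:general}.

\subsection{Related models and earlier work}\label{sec:related}

Bond and Levine \cite{BL} proposed oil and water as an example of an Abelian network with more than one type of particle. Candellero, Ganguly, Hoffman and Levine \cite{CGHL} studied it on $\mathbb Z$, starting from finitely many particles at the origin. Two related conservative systems, stochastic sandpiles and activated random walks, fixate at low density and stay active at high density \cite{RS,ST}. Theorem~\ref{thm:fixation} says that oil and water has no such absorbing-state phase transition.

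The only earlier proof of Theorem~\ref{thm:fixation} that we know of is the original one. It uses the Abelian property and a 0-1 law to reduce the problem to the stabilization of large balls. There, auxiliary ``ghost'' particles are added to make up for the oil-water pairs that are lost. The visits of pairs and ghosts to the origin are expressed through the Green's function of the ball, and an estimate on the contribution of a boundary layer yields a contradiction. None of these steps is needed below.

We do keep one observation from \cite[Section 3.1]{CST}: the difference between the two types at a vertex moves as a lazy random walk when the neighbors fire. In \cite{CST} the returns of this walk to zero are what matters, whereas we look at its size. The same difference is central in \cite{CGHL}, where a balance between its size and the net inflow of particles underlies the equation for the conjectured scaling limit.

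Our second ingredient is conservation of density at finite times, which comes from the theory of sandpiles. The argument we use is that of Fey, Meester and Redig \cite[proof of Lemma 2.10]{FMR}. Levine, Murugan, Peres and Ugurcan \cite[Proposition 3.1 and Lemma 4.2]{LMPU} applied it on vertex-transitive graphs, in particular to prove that subcritical divisible sandpiles stabilize. Finally, we use that a convergent integer-valued martingale is eventually constant, as in the textbook proof that a critical Galton--Watson process dies out. Our contribution is to notice that these facts together already give the theorem.

\subsection{Proof overview}\label{sec:overview}

We run the dynamics on the whole graph up to a finite time $t$. Unlike the stabilization of a ball, this preserves the symmetry of $G$. All vertices then have the same expected number of firings, so on average each vertex receives as many particles as it sends. Hence the expected number of particles at a vertex is $\mu$ at all times.

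Now let $R_t(x)$ be the number of oils minus the number of waters at $x$. A firing of $x$ leaves it unchanged, and a firing of a neighbor is as likely to raise it as to lower it. So $R_t(x)$ is a martingale. Its absolute value is at most the number of particles at $x$, which gives $\E_\nu|R_t(x)|\le\mu$. Therefore $R_t(x)$ converges, and it can change only finitely many times. A neighbor that fired forever would change it infinitely often.

\section{Graphical representation}\label{sect:graphical}

This section constructs the process and records, in the form we need, that a firing vertex has no preferred direction.

\paragraph{Notation.}
From now on $G$ is vertex-transitive and $\mu<\infty$. We write $x\sim y$ for adjacent vertices and $d$ for the common degree. Since $G$ is infinite and connected, $d\ge2$.

\subsection{Definitions}

We use a Harris construction \cite{Harris}. Let $t_{x,1}<t_{x,2}<\cdots$ be the times at which the clock of $x$ rings. Almost surely, each clock rings finitely often in bounded time and no two rings are simultaneous. Attach to the $k$-th ring of $x$ an \emph{instruction} $\xi_{x,k}$, uniform among the $d^2$ ordered pairs $(y,z)$ of neighbors of $x$, where $y=z$ is allowed. The instructions are independent of each other, and the instructions, the clocks and the initial configuration are mutually independent. If $x$ holds both types just before time $t_{x,k}$ and $\xi_{x,k}=(y,z)$, then $x$ fires by sending an oil to $y$ and a water to $z$.

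Let us check that this rule defines the process. Say that a ring \emph{precedes} another if it occurs earlier, at the same vertex or at an adjacent one. A \emph{chain} is a sequence of rings, each preceded by the next. The expected number of chains of length $n$ that start with a ring of $x$ in $[0,t]$ is $(d+1)^{n-1}t^n/n!$, which tends to zero as $n\to\infty$. So almost surely every ring has finite \emph{depth}, defined as the maximal length of a chain starting from it. Whether a ring is a firing is determined by the initial configuration and by what happens at the rings preceding it, and these have smaller depth. Induction on the depth thus defines the process uniquely, and the construction commutes with the automorphisms of $G$. We discard once and for all the null set of clocks on which it fails.

Let $\eta^o_t(x)$ and $\eta^w_t(x)$ be the numbers of oils and waters at $x$ at time $t$. For $y,z\sim x$ set
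\begin{align*}
u_t(x)&:=\text{number of firings of $x$ during $[0,t]$},\\
u_t(x;y,z)&:=\text{number of these firings with instruction $(y,z)$},
\end{align*}
and write $u_\infty(x)$ and $u_\infty(x;y,z)$ for the limits as $t\to\infty$. Let $\F_t$ be generated by the initial configuration and by the places, times and instructions of the rings in $[0,t]$. All the above processes are right-continuous and adapted to $(\F_t)_{t\ge0}$. The variable $u_t(x)$ is at most the number of rings of $x$ in $[0,t]$. Together with transitivity, this shows that
\begin{equation}\label{eq:symmetry}
\E_\nu[u_t(x)]\text{ is finite and does not depend on }x.
\end{equation}

\subsection{Properties}

\begin{Lemma}\label{lemma:instructions}
Let $x\in V$ and $y,z\sim x$.
\begin{enumerate}
\item[(i)] The process $M_t(x;y,z):=u_t(x;y,z)-d^{-2}u_t(x)$ is an $(\F_t)$-martingale started at $0$.
\item[(ii)] Almost surely, if $u_\infty(x;y,z)<\infty$ then $u_\infty(x)<\infty$.
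\end{enumerate}
\end{Lemma}

\begin{proof}
Changing $\xi_{x,k}$, with all other random inputs held fixed, affects neither the process before time $t_{x,k}$ nor whether $x$ fires at that time. Any event $A_k$ that is unaffected by such a change is independent of $\xi_{x,k}$, so that
\begin{equation}\label{eq:fresh}
\P_\nu\bigl[A_k\cap\{\xi_{x,k}=(y,z)\}\bigr]=d^{-2}\,\P_\nu[A_k].
\end{equation}

For (i), let $s<t$ and $B\in\F_s$, and take
\[
A_k:=B\cap\{s<t_{x,k}\le t\}\cap\{x\text{ fires at time }t_{x,k}\}.
\]
Identity \eqref{eq:fresh} applies, because $B$ does not involve $\xi_{x,k}$ when $t_{x,k}>s$. Summing it over $k$ gives
\[
\E_\nu\bigl[\one_B\,\bigl(u_t(x;y,z)-u_s(x;y,z)\bigr)\bigr]
=d^{-2}\,\E_\nu\bigl[\one_B\,\bigl(u_t(x)-u_s(x)\bigr)\bigr].
\]
All terms are integrable by \eqref{eq:symmetry}, so this is the martingale property.

For (ii), fix $n\ge1$. Now let $A_k$ be the event that $x$ fires at time $t_{x,k}$ and that fewer than $n$ of its earlier firings had instruction $(y,z)$. At most $n$ of the events $A_k\cap\{\xi_{x,k}=(y,z)\}$ can occur, so \eqref{eq:fresh} gives $\sum_k\P_\nu[A_k]\le d^2n$. Hence the number of $A_k$ that occur is almost surely finite. On the event $\{u_\infty(x;y,z)<n\}$ this number equals $u_\infty(x)$. A union over $n$ finishes the proof.
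\end{proof}

\section{The imbalance at a vertex}\label{sect:imbalance}

Define the \emph{imbalance} at $x$ by
\[
R_t(x):=\eta^o_t(x)-\eta^w_t(x).
\]
The next lemma is the main step. Oil and water have the same drift at $x$. This drift cancels exactly in their difference, and by symmetry it vanishes on average in their sum.

\begin{Lemma}\label{lemma:imbalance}
For every $x\in V$, the process $(R_t(x))_{t\ge0}$ is a martingale, and $\E_\nu|R_t(x)|\le\mu$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
During $[0,t]$ the vertex $x$ loses $u_t(x)$ particles of each type. From a neighbor $y$ it receives $\sum_{z\sim y}u_t(y;x,z)$ oils and $\sum_{z\sim y}u_t(y;z,x)$ waters. Writing
\[
\Delta u_t(x):=\frac1d\sum_{y\sim x}u_t(y)-u_t(x)
\]
and using the definition of $M_t$, we obtain
\begin{align}
\eta^o_t(x)&=\eta^o_0(x)+\Delta u_t(x)+\sum_{y\sim x}\sum_{z\sim y}M_t(y;x,z),\label{eq:oil}\\
\eta^w_t(x)&=\eta^w_0(x)+\Delta u_t(x)+\sum_{y\sim x}\sum_{z\sim y}M_t(y;z,x).\label{eq:water}
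\end{align}
By Lemma~\ref{lemma:instructions}(i), both double sums are martingales of mean zero. Since $R_0(x)$ is integrable, subtracting \eqref{eq:water} from \eqref{eq:oil} shows that $R_t(x)$ is a martingale. By \eqref{eq:symmetry} we have $\E_\nu[\Delta u_t(x)]=0$, so adding the two equations gives
\[
\E_\nu|R_t(x)|\le\E_\nu\bigl[\eta^o_t(x)+\eta^w_t(x)\bigr]
=\E_\nu\bigl[\eta^o_0(x)+\eta^w_0(x)\bigr]=\mu.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:fixation}}\label{sect:proof}

We use Doob's convergence theorem in the following form \cite[Theorem 3.19]{LeGall}: if $(X_t)_{t\ge0}$ is a martingale with right-continuous paths and $\sup_t\E|X_t|<\infty$, then $X_t$ converges almost surely to a finite limit as $t\to\infty$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fixation}}]
Fix $x\in V$ and two distinct neighbors $y,z$ of $x$. By Lemma~\ref{lemma:imbalance} and Doob's theorem, $R_t(y)$ converges almost surely. As it takes integer values, it is constant after some finite random time.

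A firing of $x$ with instruction $(y,z)$ brings one oil and no water to $y$, and so makes $R_t(y)$ jump by one. Hence there is no such firing after that time, and $u_\infty(x;y,z)<\infty$ almost surely. By Lemma~\ref{lemma:instructions}(ii), $u_\infty(x)<\infty$ almost surely. Since $V$ is countable, almost surely this holds for all $x$ at once, and the system fixates.
\end{proof}

\begin{Remark}\label{rem:general}
The law of the initial configuration entered only through \eqref{eq:symmetry} and the finiteness of $\mu$. The same proof therefore gives almost sure fixation for every initial law that has finite density and is invariant under some transitive group of automorphisms of $G$. The law need not be ergodic, and the two types may be dependent and have different densities.
\end{Remark}

\end{document}
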